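\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Critical criteria for strict separation]{Critical criteria for strict separation in the three-dimensional Cahn--Hilliard equation with logarithmic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
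We study the three-dimensional Cahn--Hilliard equation with constant mobility and the Flory--Huggins potential $F$, under dynamic or Neumann boundary conditions. Whether a solution $\phi$ can reach a pure phase at a positive time is a long-standing open problem. We prove, for data of any size, that $\phi(T)$ is strictly separated as soon as $F''(\phi(T))$ satisfies a scale-invariant bound at the single time $T$. Hence the critical norm $\|F''(\phi(t))\|_{L^{3/2}}$ tends to infinity at every loss of separation, and no solution ever touches a pure phase like $|x|^k$ with $k<2$, although the known a priori estimates allow this for $k>3/2$. We also exclude all self-similar contacts whose profile is monotone along rays, without any symmetry assumption. The proofs rest on a monotonicity formula for the dissipation, in which the potential enters only through the entropy relative to the final state. Very flat contacts are not excluded, so the separation problem is not settled in full.
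\end{abstract}

\maketitle

\section{Introduction}

The Cahn--Hilliard equation describes the demixing of a binary material in terms of a phase-field $\phi\in[-1,1]$ and a chemical potential $\mu$. With unit mobility, it reads
\begin{equation}\label{CH}
\partial_t\phi=\Delta\mu,\qquad \mu=-\Delta\phi+F'(\phi)\qquad\text{in }\Omega\times(0,\infty).
\end{equation}
Here $\Omega\subset\R^3$ is a bounded domain with boundary $\Gamma$. Thermodynamics leads to the \emph{Flory--Huggins potential}
\begin{equation}\label{FH}
F(s)=F_1(s)-\frac{\Theta_c}{2}s^2,\qquad F_1(s)=\frac\Theta2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big],
\end{equation}
whose convex part satisfies $F_1''(s)=\Theta/(1-s^2)$. Interactions with the wall can be modeled by coupling \eqref{CH} to the surface system
\begin{equation}\label{BC}
\begin{aligned}
\partial_t\psi&=\Delta_\Gamma\theta-\beta\dn\mu, &\qquad \theta&=-\Delta_\Gamma\psi+G'(\psi)+\alpha\dn\phi,\\
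K\dn\phi&=\alpha\psi-\phi, & L\dn\mu&=\beta\theta-\mu
\end{aligned}
\qquad\text{on }\Gamma\times(0,\infty),
\end{equation}
where $L=\infty$ stands for $\dn\mu=0$.

The singularity of $F'$ ensures that $|\phi|<1$ almost everywhere. The state $\phi(t)$ is called \emph{strictly separated} if $\max|\phi(t)|<1$. Separated solutions are smooth in $\Omega$, so the regularity problem for \eqref{CH} is the question whether separation can be lost. Close to the pure phase $1$, the function $\rho=1-\phi$ solves
\[
\partial_t\rho=\Delta\big(-\Delta\rho+\tfrac\Theta2\ln\rho\big)
\]
up to regular terms. This equation is invariant under
\begin{equation}\label{SCALE}
\rho(x,t)\longmapsto r^{-2}\rho(rx,r^4t).
\end{equation}
The strongest classical estimate bounds $\|\nabla\mu(t)\|_{L^2}$. It is critical for \eqref{SCALE} in two dimensions and supercritical in three.

\medskip
\noindent\textbf{State of the art and related literature.}
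In two dimensions, separation at all positive times goes back to Miranville and Zelik \cite{MZ}; see \cite{GGM,GP} for other proofs and more general potentials. In three dimensions it holds for large times \cite{AW}, and for all positive times if the logarithm is replaced by a sufficiently strong power singularity \cite{LP}. It is also known for the nonlocal equation \cite{P,Gi} and for an unconstrained approximation of \eqref{CH} \cite{CGGGR}. For the bulk-surface system, separation properties were studied by Knopf and Stange \cite{KS}. Giorgini, Knopf and Stange \cite{GKS} proved the regularity result from which we start, even in the presence of Leray velocity fields, and the long-time behavior is treated in \cite{KPSY}. In three dimensions, this regularity gives separation at almost every time. At the remaining times it is compatible with contacts of the form $1-\phi=c|x|^k$ for every $k>3/2$.

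\medskip
\noindent\textbf{Goals and novelties of this paper.}
Our aim is to close the gap between these estimates and the scaling \eqref{SCALE}. The results below concern all solutions, with no smallness or symmetry assumption on the data.

\begin{enumerate}[label=\textbf{(\Roman*)},leftmargin=*]
\item \textbf{A critical criterion at a single time.} Theorem~\ref{T1} shows that $\phi(T)$ is separated if $F_1''(\phi(T))$ is form-bounded relative to $-\Delta$ with bound at most $360$. Nothing is assumed at earlier times. Consequently, $\|F_1''(\phi(t))\|_{L^{3/2}}$ tends to infinity at every loss of separation. Moreover, near a contact point, the volume of $\{1-\phi^2<\eps\}$ exceeds $3500\,(\eps/\Theta)^{3/2}$ along a sequence $\eps\to0$ (Corollary~\ref{C1}). The known regularity only gives a lower bound of order $\eps^2$.
\item \textbf{Regularity at non-degenerate contacts.} If $1-\phi(T)^2\ge c|x-x_0|^2$ for some $c>0$, however small, then $\mu(T)$ gains almost half a derivative near $x_0$ (Theorem~\ref{T2}). This is the regularity predicted by \eqref{SCALE}.
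\item \textbf{Exclusion of monotone self-similar contacts.} Theorem~\ref{T3} gives separation under a one-sided bound on the rate at which $1-\phi^2$ decreases. All rates $(T-t)^\nu$ with $\nu<3/4$ are admitted, whereas \eqref{SCALE} predicts $\nu=1/2$. This rules out every self-similar contact whose profile is non-decreasing along rays (Corollary~\ref{C2}).
\end{enumerate}

For the Navier--Stokes equations, the counterparts of (I) and (III) are the blow-up of the $L^3$-norm \cite{ESS,Se} and the exclusion of Leray's self-similar solutions \cite{NRS}. Those proofs use backward uniqueness and a maximum principle, respectively. We use neither. Like those results, ours do not prove full regularity; Remark~\ref{OPEN} describes what remains open.

The proofs are based on two auxiliary results.

\begin{enumerate}[label=\textbf{(\roman*)},leftmargin=*]
\item The classical estimate for $\|\nabla\mu\|_{L^2}$ (see \cite{MZ,AW}) contains the non-negative term $\int F_1''(\phi)|\partial_t\phi|^2$, which is usually discarded. We keep it and read it as a squared Hellinger speed. Proposition~\ref{P1} bounds the resulting dissipation by the relative energy with respect to the final state $\phi(T)$.
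\item Lemma~\ref{MONO} turns this bound into a monotonicity formula, in the spirit of Weiss's formula for second-order problems \cite{W}. It applies whenever the relative energy is at most $c$ times the squared length of the trajectory. The threshold in three dimensions is $c<5/4$, while a quadratic energy has $c=1/2$. Since the relative entropy exceeds the squared Hellinger distance only by a logarithm, this margin produces the large constant in (I).
\end{enumerate}

\section{Functional framework, preliminaries and assumptions}

\subsection{Notation and function spaces}
We write $B_r(x)$ for open balls, $|E|$ for the Lebesgue measure of $E$, $\mathcal H^1$ for the one-dimensional Hausdorff measure, and $\|\cdot\|$ for the norm of $L^2(\Omega;\R^n)$. For $a\ge0$ and $b>0$, the relative entropy is
\[
H(a|b):=a\ln\frac ab-a+b .
\]
For $|s|\le1$ and $|s_0|<1$ we have
\begin{equation}\label{BREG}
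F_1(s|s_0):=F_1(s)-F_1(s_0)-F_1'(s_0)(s-s_0)=\frac\Theta2\sum_\pm H(1\pm s\,|\,1\pm s_0).
\end{equation}

\subsection{Important tools}
We use the following classical facts.

\begin{enumerate}[label=\textbf{(T\arabic*)},leftmargin=*]
\item\label{HARDY} Hardy's inequality $\int|x|^{-2}\zeta^2\le4\int|\nabla\zeta|^2$ holds for $\zeta\in H^1(\R^3)$. More generally, let $P\ge0$ satisfy $|\{P>\lambda\}|\le\frac{4\pi}3(A/\lambda)^{3/2}$ for all $\lambda>0$. Then $\int P\zeta^2\le4A\int|\nabla\zeta|^2$. Indeed, the symmetric decreasing rearrangement of $P$ is at most $A|x|^{-2}$, and the inequalities of Hardy--Littlewood and P\'olya--Szeg\H{o} apply \cite{LL}.
\item\label{DENS} For $f\in L^1(\Omega)$, the set of points $y$ with $\limsup_{r\to0}r^{-1}\int_{B_r(y)}|f|>0$ is $\mathcal H^1$-null \cite[Section~2.4.3]{EG}.
\item\label{PARAB} The operator $\partial_t+\Delta^2$ satisfies interior $L^p$ and Schauder estimates on cylinders, up to and including the final time \cite{So}.
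\end{enumerate}

\subsection{Main assumptions}
Throughout, $\Omega\subset\R^3$ is bounded and of class $C^3$, and $F$ is given by \eqref{FH} with $\Theta>0$ and $\Theta_c\ge0$. Our arguments are local, so the following definition involves no boundary condition.

\begin{definition}\label{DEF}
A pair $(\phi,\mu)$ is a \emph{strong solution} on $[t_0,T]$ if
\begin{gather*}
\phi\in L^\infty(t_0,T;W^{2,6}(\Omega))\cap H^1(t_0,T;H^1(\Omega))\cap C(\overline\Omega\times[t_0,T]),\\
\mu\in L^\infty(t_0,T;H^1(\Omega))\cap L^2(t_0,T;H^3(\Omega)),\qquad F_1'(\phi)\in L^\infty(t_0,T;L^6(\Omega)),
\end{gather*}
and if $|\phi|<1$ and \eqref{CH} hold almost everywhere in $\Omega\times(t_0,T)$. Its \emph{contact set} at time $t$ is
\[
\cC(t):=\{x\in\Omega:|\phi(x,t)|=1\}.
\]
\end{definition}

Let $K\in[0,\infty)$, $L\in(0,\infty]$, $|\alpha|\le1$ and $\alpha\beta|\Omega|+|\Gamma|\neq0$, and let $G$ also be of the form \eqref{FH}, with convex part $G_1$. By \cite[Theorems~3.5 and~3.6]{GKS}, weak solutions of \eqref{CH}, \eqref{BC} are unique, and they have the regularity of Definition~\ref{DEF} if the initial chemical potentials belong to $H^1(\Omega)\times H^1(\Gamma)$. In that case $(\psi,\theta)$ is also bounded in $W^{2,6}(\Gamma)\times H^1(\Gamma)$. Every weak solution meets this condition at almost every time. Hence every weak solution is a strong solution on $[t_0,T]$ whenever $0<t_0<T$. The same is true under the Neumann conditions $\dn\phi=\dn\mu=0$; see, e.g., \cite{AGG}.

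The spatial bounds in Definition~\ref{DEF} hold at \emph{every} $t\in[t_0,T]$. To see this, approximate $t$ by times $t_n$ at which they hold. Then $\phi(t_n)\to\phi(t)$ uniformly and weakly in $W^{2,6}(\Omega)$. Fatou's lemma gives $|\phi(t)|<1$ almost everywhere, and $F_1'(\phi(t_n))\rightharpoonup F_1'(\phi(t))$ in $L^6(\Omega)$. Thus $\mu(t):=-\Delta\phi(t)+F'(\phi(t))$ is defined for all $t$, and it is bounded and weakly continuous in $H^1(\Omega)$.

\section{Main results}

In this section, $(\phi,\mu)$ is an arbitrary strong solution on $[t_0,T]$. We do not assume that $T$ is the first time of contact. For the bulk-surface system, no contact occurs on $\Gamma$ (see Remark~\ref{BDRY}), so $\cC(T)=\emptyset$ is equivalent to the strict separation of $\phi(T)$.

\subsection{Conditions at a single time}

\begin{theorem}\label{T1}
Let $U\subset\Omega$ be open. Assume that, for some $C_U\ge0$,
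\begin{equation}\label{FORM}
\int_UF_1''(\phi(T))\,\zeta^2\dd x\le360\int_U|\nabla\zeta|^2\dd x+C_U\int_U\zeta^2\dd x\qquad\text{for all }\zeta\in C_c^\infty(U).
\end{equation}
Then $\cC(T)\cap U=\emptyset$.
\end{theorem}

\begin{corollary}\label{C1}
Let $x_0\in\cC(T)$ and $B_r(x_0)\subset\Omega$. Then the following statements hold:
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*,itemsep=1ex]
\item $\displaystyle\limsup_{\eps\to0}\Big(\frac\Theta\eps\Big)^{3/2}\,\big|\{x\in B_r(x_0):1-\phi(x,T)^2<\eps\}\big|\ge\frac{4\pi}3\,90^{3/2}>3500$;
\item $\displaystyle\liminf_{x\to x_0}\frac{1-\phi(x,T)^2}{|x-x_0|^2}\le\frac\Theta{90}$;
\item $\displaystyle\lim_{t\uparrow T}\|F_1''(\phi(t))\|_{L^{3/2}(B_r(x_0))}=\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}
These statements do not follow from the elliptic equation in \eqref{CH}. Let $\phi_*=1-c|x|^k$ near the origin, with $c>0$ and $3/2<k<2$. Then $\phi_*\in W^{2,6}$ and $-\Delta\phi_*+F'(\phi_*)\in H^1$ locally, so $\phi_*$ can be extended to the initial datum of a strong solution. It touches the pure phase, although $F_1''(\phi_*)\in L^{3/2}$. By Corollary~\ref{C1}, no solution has this form near an interior point at a positive time.
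\end{remark}

The next result has no restriction on the size of the constant.

\begin{theorem}\label{T2}
Let $x_0\in\Omega$, and assume that $1-\phi(x,T)^2\ge c|x-x_0|^2$ near $x_0$ for some $c>0$. Then, in a neighborhood of $x_0$,
\[
\mu(T)\in H^s\quad\text{for all }s<\tfrac32,\qquad\phi(T)\in W^{2,p}\quad\text{for all }p<\infty.
\]
In particular, if $x_0\in\cC(T)$, then $1-\phi(x,T)^2\le C_\eps|x-x_0|^{2-\eps}$ near $x_0$ for every $\eps>0$.
\end{theorem}

\subsection{Conditions on the rate of approach}

\begin{theorem}\label{T3}
Let $U\subset\Omega$ be open, let $t_1\in[t_0,T)$, and let $M\ge1$ and $\nu\ge0$ satisfy $\sqrt M+2\nu<\frac52$. Assume that
\begin{equation}\label{RATE}
1-\phi(x,t)^2\le M\Big(\frac{T-t}{T-s}\Big)^{\nu}\big(1-\phi(x,s)^2\big)\qquad\text{for all }x\in U,\ t_1\le t\le s<T.
\end{equation}
Then $\cC(T)\cap U=\emptyset$.
\end{theorem}

For a solution that is separated before $T$, condition \eqref{RATE} with $M=1$ means that $\partial_t\ln(1-\phi^2)\ge-\nu/(T-t)$, and every $\nu<3/4$ is admissible.

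\begin{corollary}\label{C2}
Let $x_0\in\Omega$ and $0<\nu<\frac34$. Let $\lambda:[t_0,T)\to(0,\infty)$ be non-increasing, and let $\Phi:\R^3\to(0,\infty)$ be non-decreasing along every ray from the origin. Then it is impossible that
\[
1-\phi(x,t)^2=(1+o(1))\,(T-t)^\nu\,\Phi\Big(\frac{x-x_0}{\lambda(t)}\Big)\qquad\text{as }x\to x_0,\ t\uparrow T.
\]
This includes the self-similar case $\nu=\frac12$, $\lambda(t)=(T-t)^{1/4}$.
\end{corollary}

All these results are proved in Section~\ref{PROOFS}.

\begin{remark}\label{OPEN}
We do not prove that $\cC(T)$ is always empty. A contact that escapes our results must have a very flat final profile, by Corollary~\ref{C1}. In addition, by Theorem~\ref{T3}, the minority component must be depleted faster than the self-similar rate at points arbitrarily close to it. One may picture droplets that evaporate from an almost pure background on ever smaller scales. We can neither exclude nor construct such a cascade. We have not optimized the constant $360$, and we do not treat the convective terms of \cite{GKS}.
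\end{remark}

\section{The contact set and the elliptic equation}

We call a ball $B\Subset\Omega$ \emph{admissible} if $\partial B\cap\cC(T)=\emptyset$. The following lemma provides such balls. Spherical averages are used for a similar purpose in \cite{LX}.

\begin{lemma}\label{BALL}
It holds $\mathcal H^1(\cC(T))=0$. In particular, every point of $\Omega$ is the center of arbitrarily small admissible balls.
\end{lemma}

\begin{proof}
All functions are evaluated at time $T$. Let $y\in\cC(T)$. By symmetry, we may assume that $\phi(y)=1$. The kernel
\[
k_r(x):=\frac{3}{2\pi r^2}\Big(\frac1{|x-y|}-\frac1r\Big)_+
\]
has integral one and satisfies $\|k_r\|\le Cr^{-3/2}$. By Green's formula, $-\int k_r\Delta\phi$ equals $6r^{-2}$ times the mean of $\phi(y)-\phi$ over $\partial B_r(y)$, which is non-negative. Since $\phi$ is Lipschitz, we have $F'(\phi)\ge\frac\Theta2\ln\frac1r-C$ in $B_r(y)$ for small $r$. Therefore
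\[
m(r):=\int k_r\mu\dd x\ge\frac\Theta2\ln\frac1r-C.
\]
On the other hand, Poincar\'e's inequality gives $|m(r)-m(r/2)|^2\le Cr^{-1}\int_{B_r(y)}|\nabla\mu|^2$. The right-hand side thus cannot tend to zero as $r\to0$, and \ref{DENS} yields $\mathcal H^1(\cC(T))=0$. For any $x_0$, the image of $\cC(T)$ under the Lipschitz map $x\mapsto|x-x_0|$ is then a null set in $\R$. This proves the second claim.
\end{proof}

The next lemma is a local version of a standard estimate; compare \cite[Section~5]{GKS}.

\begin{lemma}\label{ELL}
Let $B$ be admissible and $2\le p\le\infty$. If $\mu(T)\in L^p(B)$, then $F_1'(\phi(T))\in L^p(B)$. If $p=\infty$, then $\cC(T)\cap B=\emptyset$.
\end{lemma}

\begin{proof}
Set $g=F_1'(\phi(T))$, $f=\mu(T)+\Theta_c\phi(T)$, $k=\max_{\partial B}|g|$ and $g_n=\min\{(g-k)_+,n\}$. For $p<\infty$, the function $g_n^{p-1}$ is a non-decreasing Lipschitz function of $\phi(T)$, and it vanishes on $\partial B$. Testing $-\Delta\phi(T)+g=f$ with it gives $\int_Bg_n^p\le\int_Bfg_n^{p-1}$. Letting $n\to\infty$, we obtain $\|(g-k)_+\|_{L^p(B)}\le\|f\|_{L^p(B)}$. The same bound holds for $(-g-k)_+$, and the case $p=\infty$ follows by letting $p\to\infty$. The last claim follows from the continuity of $\phi(T)$.
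\end{proof}

\begin{remark}\label{BDRY}
For the bulk-surface system, the two-dimensional argument of \cite{MZ,GGM} excludes contacts on $\Gamma$. Indeed, $-\Delta_\Gamma\psi+G_1'(\psi)$ is bounded in $H^1(\Gamma)+L^\infty(\Gamma)$ on $[t_0,T]$. Testing as above gives $\|G_1'(\psi)\|_{L^p(\Gamma)}\le C\sqrt p$ for all $p\ge2$. Hence all exponential moments of $G_1'(\psi)$ are bounded, and so is $\int_\Gamma(1-|\psi|)^{-3}$. Since $\psi$ is uniformly Lipschitz in space, we get $|\psi|\le1-\delta$ for some $\delta>0$. At a point of $\Gamma$ with $\phi=\pm1$ we would have $\pm\dn\phi\ge0$, which contradicts $K\dn\phi=\alpha\psi-\phi$.
\end{remark}

\section{A monotonicity formula for the dissipation}\label{SMONO}

Fix an admissible ball $B=B_R(x_0)$. By continuity, there are $\delta\in(0,R/2)$ and $\tau_0\in(0,1]$ such that $|\phi|\le1-\delta$ whenever $\big||x-x_0|-R\big|<2\delta$ and $T-3\tau_0\le t\le T$. In this region, $\partial_t\phi+\Delta^2\phi=\Delta F'(\phi)$, and $F$ is smooth on the range of $\phi$. The right-hand side is bounded in $L^6$. By \ref{PARAB} and the usual bootstrap,
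\begin{equation}\label{COLLAR}
\phi\text{ and }\mu\text{ are smooth on }\{R-\delta\le|x-x_0|\le R\}\times[T-2\tau_0,T].
\end{equation}
Choose $\chi\in C_c^\infty(B;[0,1])$ with $\chi=1$ on $B_{R-\delta}(x_0)$. Every term containing a derivative of $\chi$ is then controlled by \eqref{COLLAR}.

We reverse time and set
\[
u(\tau):=\phi(T-\tau),\qquad v(\tau):=\mu(T-\tau),\qquad z(\tau):=u(\tau)-u(0).
\]
A prime on these functions denotes $\partial_\tau$, so that $u'=-\Delta v$. From now on, $C$ may depend on the solution, on $B$ and $\chi$, and on fixed parameters, but not on $\tau\in(0,\tau_0]$.

Since $\|\chi u'\|^2=\int\nabla(\chi^2u')\cdot\nabla v\le C\|u'\|_{H^1(\Omega)}$, the Cauchy--Schwarz inequality in time gives
\begin{equation}\label{LOW}
\int_0^\tau\|\chi u'\|^2\dd\sigma\le C\tau^{1/2},\qquad\|\chi z(\tau)\|^2\le C\tau^{3/2}.
\end{equation}
Moreover, \eqref{COLLAR} implies
\begin{equation}\label{COMM}
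\|\nabla(\chi z(\tau))\|^2\le\|\chi\nabla z(\tau)\|^2+C\tau^2.
\end{equation}
The two central objects are the curve
\[
X(\tau):=\chi\Big(\nabla u(\tau),\ \sqrt{2\Theta(1+u(\tau))},\ \sqrt{2\Theta(1-u(\tau))}\Big)\in L^2(\Omega;\R^5)
\]
and the relative energy with respect to the final state,
\[
\cB(\tau):=\int_\Omega\chi^2\Big[\frac12|\nabla z(\tau)|^2+F_1\big(u(\tau)\,|\,u(0)\big)\Big]\dd x.
\]

\begin{proposition}\label{P1}
It holds $X\in H^1(0,\tau_0;L^2(\Omega;\R^5))$. Set $\cD:=\|X'\|^2$ and $e(\tau):=\int_0^\tau\cD\dd\sigma$. Then
\begin{equation}\label{KEY}
\int_0^\tau e(\sigma)\dd\sigma+\frac12\int_0^\tau\|\chi\nabla(v(\sigma)-v(0))\|^2\dd\sigma\le\cB(\tau)+C\tau^{3/2}\qquad\text{for all }\tau\in(0,\tau_0].
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: The dissipation.}
For $0<h<\tau_0$, let $\partial^h$ be the forward difference quotient in $\tau$, and let $v^h(\tau)=h^{-1}\int_\tau^{\tau+h}v$. Then $v^h$ is Lipschitz with values in $H^1(\Omega)$, and we have $(v^h)'=\partial^hv$ and $-\Delta v^h=\partial^hu$. Two integrations by parts give
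\begin{align*}
\frac12\frac{\mathrm d}{\mathrm d\tau}\|\chi\nabla v^h\|^2
&=\int\chi^2\,\partial^hv\,\partial^hu-\int\partial^hv\,\nabla\chi^2\cdot\nabla v^h\\
&=\int\chi^2\Big(|\nabla\partial^hu|^2+\partial^h[F_1'(u)]\,\partial^hu-\Theta_c|\partial^hu|^2\Big)\\
&\qquad+\int\nabla\chi^2\cdot\big(\partial^hu\,\nabla\partial^hu-\partial^hv\,\nabla v^h\big).
\end{align*}
The last integral is bounded uniformly in $h$ and $\tau$ by \eqref{COLLAR}. For $a,b>0$, the Cauchy--Schwarz inequality applied to $\int_b^as^{-1/2}\dd s$ yields
\[
(\ln a-\ln b)(a-b)\ge4(\sqrt a-\sqrt b)^2.
\]
We use this with $a=1\pm u(\tau+h)$ and $b=1\pm u(\tau)$, and obtain
\[
\|\partial^hX\|^2\le\frac12\frac{\mathrm d}{\mathrm d\tau}\|\chi\nabla v^h\|^2+\Theta_c\|\chi\partial^hu\|^2+C.
\]
Integration over $(0,\tau_0)$ shows that $\partial^hX$ is bounded in $L^2(0,\tau_0;L^2)$. This proves the first claim.

Now we integrate over $(0,\sigma)$ and let $h\to0$. We have $v^h(0)\rightharpoonup v(0)$ in $H^1(\Omega)$ by weak continuity, and $v^h(\sigma)\to v(\sigma)$ in $H^1(\Omega)$ for almost every $\sigma$. By lower semicontinuity and \eqref{LOW},
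\begin{equation}\label{DISS}
e(\sigma)\le\frac12\|\chi\nabla v(\sigma)\|^2-\frac12\|\chi\nabla v(0)\|^2+C\sigma^{1/2}\qquad\text{for a.e. }\sigma\in(0,\tau_0).
\end{equation}

\textbf{Step 2: The relative energy.}
The function $\tau\mapsto\int\chi^2F_1(u)$ is absolutely continuous, with derivative $\int\chi^2F_1'(u)u'$. This follows from the chain rule for $F_1((1-\eps)u)$ by dominated convergence, because $|F_1'((1-\eps)s)|\le|F_1'(s)|$. Moreover,
\[
-\Delta z+F_1'(u)-F_1'(u(0))=v-v(0)+\Theta_cz .
\]
Using $u'=-\Delta v$, we find
\begin{align*}
\cB'&=\int\chi^2\big(v-v(0)+\Theta_cz\big)u'-\int u'\,\nabla\chi^2\cdot\nabla z\\
&=\int\chi^2\,\nabla(v-v(0))\cdot\nabla v+\frac{\Theta_c}2\frac{\mathrm d}{\mathrm d\tau}\|\chi z\|^2+\int\nabla\chi^2\cdot\big((v-v(0))\nabla v-u'\nabla z\big).
\end{align*}
By \eqref{COLLAR}, the last integral is at most $C\tau$ in absolute value. The first integral equals
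\[
\frac12\|\chi\nabla v\|^2-\frac12\|\chi\nabla v(0)\|^2+\frac12\|\chi\nabla(v-v(0))\|^2.
\]
We insert \eqref{DISS} and integrate over $(0,\tau)$. Since $\cB(0)=0$, $z(0)=0$ and $\Theta_c\ge0$, this gives \eqref{KEY}.
\end{proof}

To exploit \eqref{KEY}, we have to bound $\cB$ in terms of $\cD$. For $\nu\in[0,1)$ we introduce
\[
y_\nu(\tau):=\int_0^\tau\Big(\frac\tau\sigma\Big)^{\nu/2}\sqrt{\cD(\sigma)}\dd\sigma,\qquad Z_\nu(\tau):=\int_0^\tau y_\nu\sqrt{\cD}\dd\sigma.
\]
Note that $y_0$ is the length of the curve $X$ and that $Z_0=y_0^2/2$. Hence
\begin{equation}\label{LENGTH}
\|X(\tau)-X(0)\|^2\le2Z_0(\tau)\le\tau e(\tau).
\end{equation}
In general, we have $y_\nu'=\sqrt\cD+\frac{\nu}{2\tau}y_\nu$, so that $(y_\nu^2)'\ge2Z_\nu'$. Together with the Cauchy--Schwarz inequality, this yields
\begin{equation}\label{ZY}
2Z_\nu(\tau)\le y_\nu(\tau)^2\le\frac{\tau e(\tau)}{1-\nu}.
\end{equation}

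\begin{lemma}\label{MONO}
Let $q,\Lambda>0$ and $\nu\in[0,1)$. Set $Y(\tau):=\int_0^\tau e$ and
\[
W(\tau):=\frac{e(\tau)}{\tau^q}+\frac q{\tau^{q+1}}\Big(Y(\tau)-\Lambda Z_\nu(\tau)-\frac\Lambda2y_\nu(\tau)^2\Big).
\]
Then $W$ is locally absolutely continuous on $(0,\tau_0]$, and almost everywhere
\begin{equation}\label{WEISS}
\tau^qW'=\Big(\sqrt\cD-\frac{q\Lambda y_\nu}\tau\Big)^2+\frac{q\Lambda}2\big(1-\nu-q(2\Lambda-1)\big)\frac{y_\nu^2}{\tau^2}+\frac{q(q+1)}{\tau^2}\big(\Lambda Z_\nu-Y\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $e'=\cD$, $Y'=e$ and $(Z_\nu+\frac12y_\nu^2)'=2y_\nu\sqrt\cD+\frac\nu{2\tau}y_\nu^2$. The two terms containing $e$ cancel, and we are left with
\[
\tau^qW'=\cD-\frac{2q\Lambda}\tau y_\nu\sqrt\cD+\frac{q\Lambda}2(1+q-\nu)\frac{y_\nu^2}{\tau^2}+\frac{q(q+1)}{\tau^2}(\Lambda Z_\nu-Y).
\]
Completing the square gives \eqref{WEISS}.
\end{proof}

\begin{proposition}\label{P2}
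Let $\Lambda\ge1$, $\nu\in[0,1)$ and $\gamma\in(0,\frac12]$. Assume that
\begin{equation}\label{HYP}
\cB(\tau)\le\Lambda Z_\nu(\tau)+C\tau^{1+\gamma}\qquad\text{for all }\tau\in(0,\tau_0].
\end{equation}
Then, for every $q$ with $0<q<\min\big\{\gamma,\frac{1-\nu}{2\Lambda-1}\big\}$, it holds
\begin{equation}\label{GAIN}
\chi\mu(T)\in H^s(\R^3)\quad\text{for all }s<1+2q,\qquad\|\chi z(\tau)\|^2\le C\tau^{3/2+q}.
\end{equation}
If some $q>\frac14$ is admissible, then $\cC(T)\cap B=\emptyset$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Decay in time.}
By \eqref{KEY} and \eqref{HYP}, we have $\Lambda Z_\nu-Y\ge-C\tau^{1+\gamma}$. The first two terms on the right-hand side of \eqref{WEISS} are non-negative. Hence $W'\ge-C\tau^{\gamma-q-1}$, and this lower bound is integrable at $0$. It follows that $W(\tau)\le W(\tau_0)+C$. On the other hand, \eqref{ZY} gives
\[
W(\tau)\ge\Big(1-\frac{q\Lambda}{1-\nu}\Big)\frac{e(\tau)}{\tau^q}.
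\]
The factor is positive, because $q\Lambda\le q(2\Lambda-1)<1-\nu$. Thus $e(\tau)\le C\tau^q$. Using \eqref{LENGTH}, \eqref{ZY}, \eqref{HYP} and \eqref{KEY}, we conclude that
\begin{equation}\label{DECAY}
\|\chi\nabla z(\tau)\|^2+\int_0^\tau\|\chi\nabla(v(\sigma)-v(0))\|^2\dd\sigma\le C\tau^{1+q}.
\end{equation}

\textbf{Step 2: Regularity in space.}
Set $Q(\tau)=\tau^{-1}\int_0^\tau v$ and $V(\tau)=\chi Q(\tau)$, extended by zero to $\R^3$. Then $-\Delta Q(\tau)=z(\tau)/\tau$, and $V(\tau)$ is supported in $B$. By \eqref{DECAY} and \eqref{COLLAR},
\begin{align*}
\|V(\tau)-\chi v(0)\|_{H^1}&\le C\|\chi\nabla(Q(\tau)-v(0))\|+C\tau\le C\tau^{q/2},\\
\|V(\tau)\|_{H^3}&\le C\|\nabla\Delta V(\tau)\|\le C\tau^{-1}\|\chi\nabla z(\tau)\|+C\le C\tau^{(q-1)/2}.
\end{align*}
Interpolation yields
\begin{equation}\label{INTER}
\|V(\tau)-V(\tau/2)\|_{H^s}\le C\tau^{(1+2q-s)/4}\qquad\text{for }1\le s\le3.
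\end{equation}
If $1\le s<1+2q$, then $V(2^{-j}\tau_0)$ is a Cauchy sequence in $H^s$. Its limit is $\chi v(0)=\chi\mu(T)$, which proves the first part of \eqref{GAIN}.

For $s=2$, the exponent in \eqref{INTER} is negative. Summing over the dyadic scales between $\tau$ and $\tau_0$ gives $\|V(\tau)\|_{H^2}\le C\tau^{(2q-1)/4}$. Therefore
\[
\|\chi z(\tau)\|=\tau\|\chi\Delta Q(\tau)\|\le C\tau\big(\|V(\tau)\|_{H^2}+1\big)\le C\tau^{3/4+q/2}.
\]

Finally, if $q>\frac14$, we can take $s>\frac32$. Then $\chi\mu(T)$ is bounded, and \eqref{COLLAR} gives $\mu(T)\in L^\infty(B)$. Lemma~\ref{ELL} completes the proof.
\end{proof}

\section{Proofs of the main results}\label{PROOFS}

It remains to verify \eqref{HYP}. We first compare the relative entropy with the squared Hellinger distance.

\begin{lemma}\label{ENT}
Let $a,b>0$. If $a\le169\,b$, then $H(a|b)\le4.99\,(\sqrt a-\sqrt b)^2$. In all cases,
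\begin{equation}\label{ENTI}
H(a|b)\le4.99\,(\sqrt a-\sqrt b)^2+\frac{(a-b)^2}{500\,b}.
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity, we may take $b=1$ and $a=s^2$. Then $H(a|b)=h(s):=2s^2\ln s-s^2+1$. We have $h(1)=h'(1)=0$, and $h''(s)=4\ln s+4$ is increasing. By Taylor's formula with integral remainder, $h(s)/(s-1)^2$ is increasing. Since $\ln13<2.57$, its value at $s=13$ is less than $4.87$. This proves the first claim.

Now let $s\ge13$. By concavity, $\ln s^2\le\ln500-1+s^2/500\le5.22+s^2/500$. Hence $h(s)\le s^4/500+4.22\,s^2+1$, and
\[
4.99(s-1)^2+\frac{(s^2-1)^2}{500}-h(s)\ge0.766\,s^2-9.98\,s+3.99.
\]
The right-hand side is positive at $s=13$ and increasing for $s\ge13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $x_0\in U$. By Lemma~\ref{BALL}, there is an admissible ball $B\Subset U$ centered at $x_0$. We use the notation of Section~\ref{SMONO}. By \eqref{BREG} and \eqref{ENTI},
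\[
F_1\big(u(\tau)\,|\,u(0)\big)\le\frac{4.99}4\sum_\pm2\Theta\Big(\sqrt{1\pm u(\tau)}-\sqrt{1\pm u(0)}\Big)^2+\frac1{500}F_1''(u(0))\,z(\tau)^2.
\]
By Fatou's lemma, \eqref{FORM} extends to $H_0^1(U)$. We apply it to $\zeta=\chi z(\tau)$. With \eqref{LOW} and \eqref{COMM}, we get
\[
\int\chi^2F_1''(u(0))\,z(\tau)^2\dd x\le360\,\|\chi\nabla z(\tau)\|^2+C\tau^{3/2}.
\]
Since $\frac12+\frac{360}{500}=1.22<\frac{4.99}4$, these two estimates and \eqref{LENGTH} give
\[
\cB(\tau)\le\frac{4.99}4\|X(\tau)-X(0)\|^2+C\tau^{3/2}\le2.495\,Z_0(\tau)+C\tau^{3/2}.
\]
Thus \eqref{HYP} holds with $\Lambda=2.495$, $\nu=0$ and $\gamma=\frac12$. Every $q\in(\frac14,\frac1{3.99})$ is admissible in Proposition~\ref{P2}, and hence $x_0\notin\cC(T)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Set $E_\eps=\{x\in B_r(x_0):1-\phi(x,T)^2<\eps\}$. If (a) fails, there is $\eps_0>0$ such that $|E_\eps|\le\frac{4\pi}3(90\,\eps/\Theta)^{3/2}$ for all $\eps\le\eps_0$. Then $P=F_1''(\phi(T))\mathbf 1_{E_{\eps_0}}$ satisfies the assumption of \ref{HARDY} with $A=90$. Moreover, $F_1''(\phi(T))\le P+\Theta/\eps_0$ in $B_r(x_0)$. Hence \eqref{FORM} holds with $U=B_r(x_0)$, and Theorem~\ref{T1} contradicts $x_0\in\cC(T)$.

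If (b) fails, then $F_1''(\phi(T))\le90\,|x-x_0|^{-2}$ near $x_0$. Hardy's inequality leads to the same contradiction.

If (c) fails, Fatou's lemma gives $F_1''(\phi(T))\in L^{3/2}(B_r(x_0))$. Then
\[
(\Theta/\eps)^{3/2}|E_\eps|\le\int_{E_\eps}F_1''(\phi(T))^{3/2}\dd x\to0\qquad\text{as }\eps\to0,
\]
which contradicts (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Choose an admissible ball $B$ centered at $x_0$ on which the lower bound holds, and write $d=|x-x_0|$. Let $a=1\pm u(\tau)$ and $b=1\pm u(0)$. Then $b\ge cd^2/2$ and $|a-b|=|z|$. If $a>169\,b$, then $a\le2|z|$, and
\[
H(a|b)\le a\ln\frac ab\le2|z|\ln\frac{4|z|}{cd^2}\le\frac1{8\Theta}\frac{z^2}{d^2}+Cd^2.
\]
In the last step we used $2\xi\ln(4\xi/c)\le\xi^2/(8\Theta)+C$ with $\xi=|z|/d^2$.

Let $r>0$. Where $d<r$, we use this estimate together with the first part of Lemma~\ref{ENT}. Where $d\ge r$, we use \eqref{ENTI}. This gives
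\[
H(a|b)\le4.99\,(\sqrt a-\sqrt b)^2+\frac1{8\Theta}\frac{z^2}{d^2}+Cd^2\,\mathbf 1_{\{d<r\}}+Cr^{-2}z^2\qquad\text{a.e. in }B.
\]
By \eqref{BREG} and Hardy's inequality, the second term contributes at most $\frac12\|\nabla(\chi z)\|^2$ to $\cB$. With \eqref{COMM} and \eqref{LENGTH}, we obtain
\begin{equation}\label{BOOT}
\cB(\tau)\le2.495\,Z_0(\tau)+C\big(r^5+r^{-2}\|\chi z(\tau)\|^2+\tau^2\big),
\end{equation}
where $C$ does not depend on $r$.

Suppose that $\|\chi z(\tau)\|^2\le C\tau^{3/2+q}$ for some $q\in[0,\frac14)$. By \eqref{LOW}, this is true for $q=0$. Choosing $r^7=\tau^{3/2+q}$ in \eqref{BOOT}, we obtain \eqref{HYP} with $\Lambda=2.495$, $\nu=0$ and
\[
\gamma=\frac1{14}+\frac57\,q\in\Big(q,\frac14\Big).
\]
By Proposition~\ref{P2}, \eqref{GAIN} then holds for every positive exponent below $\gamma$. The map $q\mapsto\frac1{14}+\frac57q$ is a contraction with fixed point $\frac14$. Hence every $q<\frac14$ is reached after finitely many steps, and $\chi\mu(T)\in H^s$ for all $s<\frac32$.

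In particular, $\mu(T)\in L^p(B)$ for all $p<\infty$. Lemma~\ref{ELL} gives $\Delta\phi(T)\in L^p(B)$, so that $\phi(T)\in W^{2,p}_{\mathrm{loc}}(B)$. The last claim follows from Morrey's embedding, since $\nabla\phi(T)$ vanishes at a contact point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $B\Subset U$ be an admissible ball centered at a given point of $U$, and choose $\tau_0$ with $2\tau_0\le T-t_1$. For almost every $x\in B$, the function $u(x,\cdot)$ is absolutely continuous, and $|u(x,\tau)|<1$ holds for $\tau=0$ and for almost every $\tau$. If we had $|u(x,\sigma)|=1$ for some $\sigma\in(0,\tau_0]$, then \eqref{RATE} would give $|u(x,\cdot)|=1$ on $[\sigma,2\tau_0]$. Hence $|u(x,\cdot)|<1$ on $[0,\tau_0]$ for almost every $x\in B$. The classical chain rule now yields
\[
\cD=\int\chi^2\big(|\nabla u'|^2+F_1''(u)|u'|^2\big)\dd x
\]
and
\[
\cB(\tau)=\int\chi^2\int_0^\tau\!\!\int_0^{\sigma_2}\Big[\nabla u'(\sigma_1)\cdot\nabla u'(\sigma_2)+F_1''(u(\sigma_1))\,u'(\sigma_1)\,u'(\sigma_2)\Big]\dd\sigma_1\dd\sigma_2\dd x.
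\]
For $0<\sigma_1\le\sigma_2$, assumption \eqref{RATE} says that $F_1''(u(\sigma_1))\le M(\sigma_2/\sigma_1)^\nu F_1''(u(\sigma_2))$. Therefore
\[
F_1''(u(\sigma_1))\le\sqrt M\Big(\frac{\sigma_2}{\sigma_1}\Big)^{\nu/2}\sqrt{F_1''(u(\sigma_1))\,F_1''(u(\sigma_2))}.
\]
The factor $\sqrt M(\sigma_2/\sigma_1)^{\nu/2}$ is at least one. The Cauchy--Schwarz inequality in space thus gives
\[
\cB(\tau)\le\sqrt M\int_0^\tau\!\!\int_0^{\sigma_2}\Big(\frac{\sigma_2}{\sigma_1}\Big)^{\nu/2}\sqrt{\cD(\sigma_1)\cD(\sigma_2)}\dd\sigma_1\dd\sigma_2=\sqrt M\,Z_\nu(\tau).
\]
This is \eqref{HYP} with $\Lambda=\sqrt M$ and $\gamma=\frac12$. The assumption $\sqrt M+2\nu<\frac52$ is equivalent to $\frac{1-\nu}{2\Lambda-1}>\frac14$. Hence Proposition~\ref{P2} yields $\cC(T)\cap B=\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
Assume that the asymptotic relation holds. Taking $x=x_0$ shows that $x_0\in\cC(T)$. For $t\le s<T$ we have $\lambda(t)\ge\lambda(s)$, and therefore
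\[
\Phi\Big(\frac{x-x_0}{\lambda(t)}\Big)\le\Phi\Big(\frac{x-x_0}{\lambda(s)}\Big).
\]
Since $\nu<\frac34$, we can fix $M>1$ with $\sqrt M+2\nu<\frac52$. Then \eqref{RATE} holds in a sufficiently small neighborhood $U$ of $x_0$, for $t_1$ sufficiently close to $T$. Theorem~\ref{T3} gives $x_0\notin\cC(T)$, a contradiction.
\end{proof}

\end{document}
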